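# Dynamical Emergence of FRW Cosmological Models with Any Number of Interacting Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szydłowski and Tambor argued that the LCDM model is structurally stable and that it emerges from the unstable CDM model through a bifurcation. Their argument rests on Peixoto's theorem and is confined to a phase plane. We treat FRW models of arbitrary curvature with $n$ fluids that satisfy the strong energy condition and exchange energy at any strength. Among the models that obey the second law of thermodynamics, the structurally stable ones are open and dense for every $n$. They have exactly two global phase portraits: a linear saddle for $\Lambda>0$ and a parallel flow for $\Lambda<0$. The CDM model is always unstable. For linear exchange we give a necessary and sufficient condition for stability. Without the second law, the density theorem fails for $n\ge4$, even at arbitrarily weak coupling.

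## 1. Introduction

Distant supernovae show that the expansion of the Universe is accelerating [1], and the simplest account of this fact is a positive cosmological constant. The resulting LCDM model is an effective description, so its qualitative predictions ought to survive small changes of its equations. Szydłowski and Tambor [2] expressed this requirement as structural stability. They argued that LCDM has this property, that CDM lacks it, and that the first model emerges from the second by a bifurcation at $\Lambda=0$.

Their phase space is a plane, and they point out that Peixoto's theorem has no counterpart in higher dimensions. The Universe, however, contains several kinds of matter, and these exchange energy. With $n$ species the phase space has dimension $n+1$. The planar conclusion does not simply carry over: we shall see that LCDM with separately conserved dust and radiation is structurally unstable.

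Our main result, Theorem 1, is that the second law of thermodynamics can take over the role that dimension two plays in Peixoto's theorem. It gives density of stable models, and a complete list of their global phase portraits, for every $n$. There is no restriction on the strength of the interaction. The one-fluid model of [2] is the case $n=1$. Theorem 2 decides the stability of every model with linear energy exchange. Theorem 3 shows that the second law cannot be dropped.

## 2. Structural stability beyond the plane

Structural stability goes back to Andronov and Pontryagin [3]. Peixoto proved that it is typical for flows on compact orientable surfaces [4], and Smale showed that it is not typical in general [5].

Its applications to FRW dynamics have mostly been planar [2, 6]. Kohli and Haslam put the flat one-fluid equation into the normal form of a fold bifurcation [7]. Cotsakis studied the unfoldings of the degenerate equilibrium of the curved one-fluid system [8]. For several non-interacting fluids the global dynamics is known, including the line of static universes with dust and radiation [9]. With energy exchange, Clifton and Barrow found exact curved two-fluid solutions [10], while Perez et al. found cycles and conjectured chaos for Lotka–Volterra couplings [11]. We know of no earlier theorem on global structural stability, or on its density, for interacting fluids in arbitrary dimension.

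Our variables are the Hubble function $H$ and the densities $\rho=(\rho_1,\dots,\rho_n)$, with total $r=\sum_i\rho_i$. The phase space is $M=\mathbb R\times(0,\infty)^n$. We write $M'=\mathbb R\times([0,\infty)^n\setminus\{0\})$ for the larger set in which some species may be absent.

**Definition 1.** A vector field $Y=(Y_H,Y_1,\dots,Y_n)$ is *admissible* if it is continuous on $M'$, is $C^1$ on $M$, and satisfies $Y_i\ge-\mathrm{const}\cdot\rho_i$ on each compact subset of $M'$. An admissible $Y$ is an *$\varepsilon$-perturbation* of $X$ if

- $|Y_H-X_H|\le\varepsilon(1+H^2+r)$ and $|\sum_i(Y_i-X_i)|\le\varepsilon(1+|H|)r$ on $M'$;
- $|Y-X|\le\varepsilon$ where $|H|\le1/\varepsilon$ and $\varepsilon\le r\le1/\varepsilon$;
- $|DY-DX|\le\varepsilon$ where $|H|\le1/\varepsilon$ and $\varepsilon\le\rho_i\le1/\varepsilon$ for all $i$.

These neighbourhoods define our topology. They allow every admissible perturbation that is uniformly $C^1$-small in $(H,\rho)$ and creates no matter from the vacuum. They also allow unbounded perturbations, such as changes of the barotropic indices. A perturbation need not respect Einstein's equations, energy conservation or the second law.

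**Definition 2.** Two fields are *equivalent* if a homeomorphism of their phase spaces maps orbits onto orbits and preserves the direction of time. A field $X$ is *structurally stable* if, for some $\varepsilon>0$, all its $\varepsilon$-perturbations are equivalent to it on $M$.

Stability is an open property. Multiplying a field by a suitable positive function makes its flow complete without changing its orbits, and we do so when applying the next two lemmas.

These lemmas let us recognize a global phase portrait. Related global linearization results are known for sinks [12] and for planar saddles [13]. We use two theorems of Brown:

- An increasing union of a sequence of open sets, each homeomorphic to $\mathbb R^n$, is homeomorphic to $\mathbb R^n$ [14].
- A bicollared $(n-1)$-sphere in $S^n$ bounds a closed ball on each side [15].

Call an invariant set *parallel* if the flow on it is topologically conjugate to translation in the last factor of $\mathbb R^n\times\mathbb R$.

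**Lemma 1.** *Let $B$ be an open invariant set of a complete $C^1$ field in dimension $n+1$. Let $\Sigma_1,\Sigma_2,\dots\subset B$ be transverse hypersurfaces homeomorphic to $\mathbb R^n$, each met at most once by any orbit. Suppose that every orbit in $B$ meets some $\Sigma_k$, and that an orbit meeting $\Sigma_k$ also meets $\Sigma_{k+1}$. Then $B$ is parallel.*

*Proof.* The orbits through $\Sigma_k$ fill an open set homeomorphic to $\Sigma_k\times\mathbb R$. The orbit space of $B$ is therefore an increasing union of open copies of $\mathbb R^n$, and so is homeomorphic to $\mathbb R^n$. The projection of $B$ onto it is a locally trivial principal $\mathbb R$-bundle. Such a bundle over $\mathbb R^n$ is trivial. ∎

**Lemma 2.** *Let $\psi$ be the flow of a complete $C^1$ field on a connected $(n+1)$-manifold. Let $E$ be a hyperbolic equilibrium with one unstable direction and no homoclinic orbit. Suppose that the complement of $W^s(E)$ is the disjoint union of two nonempty open parallel sets $B_+$ and $B_-$. Then $\psi$ is conjugate to*
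$$\lambda_t(u,v)=(e^tu,e^{-t}v),\qquad (u,v)\in\mathbb R\times\mathbb R^n,$$
*and $B_\pm$ corresponds to $\{\pm u>0\}$.*

*Proof.* By the Grobman–Hartman theorem [16] and a rescaling, there is a local conjugacy $\theta$ from the box $\{|u|\le2,\ |v|\le2\}$ onto a neighbourhood of $E$. There is no homoclinic orbit, so the points $\theta(\pm1,0)$ lie in $B_+\cup B_-$.

Suppose both lay in $B_+$. Then all points near $E$ would belong to $B_+\cup W^s(E)$, and this set would be open. Its complement $B_-$ is open too, which contradicts connectedness. The same holds with the signs exchanged. We may therefore assume $\theta(\pm1,0)\in B_\pm$.

In the coordinates $B_+\cong\mathbb R^n\times\mathbb R$, write $\theta(1,v)=(j(v),\tau(v))$ for small $v$. If $j(v)=j(v')$, the two points differ by the small flow time $\tau(v')-\tau(v)$. The local conjugacy then gives $v=v'$. Hence $j$ embeds some ball $|v|\le2\delta$.

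The image of the sphere $|v|=\delta$ is bicollared, so its exterior in $\mathbb R^n\cup\{\infty\}$ is a ball. Coning from $\infty$ extends $j|_{|v|\le\delta}$ to a homeomorphism of $\mathbb R^n$. Extend $\tau|_{|v|\le\delta}$ continuously. This yields a global section $\sigma_+:\mathbb R^n\to B_+$ with $\sigma_+(v)=\theta(1,v)$ for $|v|\le\delta$. Construct $\sigma_-$ in the same way, with the same small $\delta$. Define
$$\Theta(\lambda_t(\pm1,v))=\psi_t(\sigma_\pm(v)),\qquad \Theta(0,v)=\psi_{-t}\,\theta(0,e^{-t}v)\quad\text{for large }t.$$

The map $\Theta$ commutes with the flows. It sends $\{\pm u>0\}$ homeomorphically onto $B_\pm$, and $\{u=0\}$ bijectively onto $W^s(E)$. It equals $\theta$ on $\{|u|<1,\ |v|<\delta\}$, as one sees, for $u\ne0$, by flowing forward to $|u|=1$. Every orbit in $\{u=0\}$ enters this box. Thus $\Theta$ is a bijective local homeomorphism, and hence a homeomorphism. ∎

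## 3. Interacting cosmological models as dynamical systems

With $8\pi G=1$, the FRW equations for $n$ comoving fluids with total pressure $p=\sum_ip_i(\rho)$ are
$$\dot H=\frac\Lambda3-H^2-\frac{r+3p}{6},\qquad \dot\rho_i=-3H(\rho_i+p_i)+Q_i(H,\rho),\qquad \sum_iQ_i=0. \tag{1}$$

We assume throughout that the $p_i$ and $Q_i$ are continuous on $M'$ and $C^1$ on $M$. We also assume that $|p_i|\le\mathrm{const}\cdot\rho_i$, and that $Q_i\ge-\mathrm{const}\cdot\rho_i$ on compact subsets of $M'$. Then (1) defines an admissible field $X$. Finally, we impose the strong energy condition in the form $r+3p\ge6cr$ with $c>0$. For some constant $C$ we then have
$$cr\le\frac{r+3p}6\le Cr,\qquad 2r\le3(r+p)\le Cr. \tag{2}$$

The Friedmann equation defines the curvature $K=k/a^2=(r+\Lambda)/3-H^2$. From (1),
$$\dot K=-2HK,\qquad \dot H=K-\frac{r+p}2,\qquad \dot r=-3H(r+p). \tag{3}$$

**Definition 3.** An *entropy* is a positive $C^2$ function $s(\rho)$ on $(0,\infty)^n$ with the following properties:

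1. $\sum_i(\rho_i+p_i)\partial_is=s$, so that $a^3s$ is conserved when $Q=0$.
2. The Hessian $\varphi''$ of $\varphi=s^{2/3}$ is negative definite.
3. On each slice $r=\mathrm{const}$, $s$ attains its maximum at an interior point $\rho^e(r)$.

The exchange *obeys the second law* if $\Pi:=\nabla\varphi\cdot Q\ge0$ for some entropy. It is *fully dissipative* if, in addition,

- **(D1)** on each compact subset of $M$, $\Pi\ge\kappa|\rho-\rho^e(r)|^2$ for some $\kappa>0$;
- **(D2)** at each point of $M'\setminus M$ there is an $i$ with $\rho_i=0$ and $Q_i>0$.

Property 2 is weaker than the usual stability condition $s''<0$. Condition (D1) says that every departure from equilibrium produces entropy. Condition (D2) says that some absent species is always being produced. For dust alone one takes $s=\rho$, and both conditions are empty. Further examples appear in Sections 4 and 5.

Assume the second law for the rest of this section. Then
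$$3\sum_i(\rho_i+p_i)\partial_i\varphi=2\varphi,\qquad \dot\varphi=-2H\varphi+\Pi.$$
The function $L=K/\varphi$ therefore satisfies
$$\dot L=-L\,\Pi/\varphi. \tag{4}$$
For closed models $L=(a^3s)^{-2/3}$, so (4) is Tolman's law of increasing comoving entropy [17]. The Einstein universe was studied as a critical point of entropy by Gibbons [18].

**The equilibrium curve.** The curve $\rho^e(r)$ is $C^1$ by the implicit function theorem. Put $e=d\rho^e/dr$ and $f(r)=\varphi(\rho^e(r))$. On the curve, $\nabla\varphi=f'\,(1,\dots,1)$. It follows that $f''=\varphi''(e,e)<0$ and $3(r+p)f'=2f$. The value $g(r)$ of $r+3p$ on the curve thus satisfies
$$g=\frac{2f}{f'}-2r,\qquad g'=-\frac{2ff''}{f'^2}>0. \tag{5}$$
By (2), $g$ maps $(0,\infty)$ onto itself.

The exchange vanishes on this curve. Indeed, if $\sum_i\xi_i=0$, then
$$0\le\Pi(H,\rho^e+t\xi)=t\,\varphi''\big(\xi,Q(H,\rho^e)\big)+o(t)$$
for both signs of $t$. Taking $\xi=Q(H,\rho^e)$ gives $Q(H,\rho^e)=0$.

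For each $\Lambda>0$ there is consequently an Einstein static universe
$$E=(0,\rho^e(r_*)),\qquad g(r_*)=2\Lambda.$$

**Lemma 3.** *If $\Lambda>0$ and (D1) holds, then $E$ is hyperbolic and has exactly one unstable direction.*

*Proof.* By (5), $L_*:=L(E)=1/(3f'(r_*))>0$. Hence $K-L_*\varphi$ vanishes at $E$ together with its first derivatives. In the variables $z=(\eta,\xi)=(\delta H,\delta\rho)$, its quadratic part is
$$G(z)=-\eta^2-\tfrac12L_*\,\varphi''(\xi,\xi).$$
This form is positive definite on $\{\eta=0\}$ and negative on the $\eta$-axis. The quadratic part of $L$ at $E$ is $G/f(r_*)$.

Let $J=DX(E)$ and $\tau=\sum_i\xi_i$. Evaluate (4) at $E+tz$, divide by $t^2$ and let $t\to0$. By (D1),
$$DG(z)\,Jz\le-L_*\kappa\,|\xi-\tau e|^2. \tag{6}$$

Suppose $J$ has an eigenvalue on the imaginary axis. Then $\dot z=Jz$ has a nonzero periodic or constant solution. By (6), $G$ is constant along it and $\xi=\tau e$. The linearized equations for $H$ and $r$ become
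$$\dot\eta=-\tfrac16g'\tau,\qquad \dot\tau=-3(r+p)\eta.$$
Thus $\ddot\tau=\frac12(r+p)g'\tau$, with a positive coefficient. Boundedness forces $\tau=\eta=0$, so $z=0$. This contradiction proves hyperbolicity.

Since $G$ does not increase, $G\ge0$ on the stable subspace and $G\le0$ on the unstable one. The first meets the $\eta$-axis trivially and has dimension at most $n$. The second meets $\{\eta=0\}$ trivially and has dimension at most $1$. The dimensions add up to $n+1$, so both bounds are attained. ∎

**Lemma 4.** *Let $\Lambda>0$ and let the exchange be fully dissipative. The only solution of (1) that stays in a compact set $N\subset M'$ for all $t\in\mathbb R$ is $E$.*

*Proof.* Let $I$ be the union of all such solutions. It is compact by the Arzelà–Ascoli theorem.

If some $\rho_i$ vanishes at a time on one of these solutions, it has a minimum there, so $Q_i=\dot\rho_i=0$. This would hold for every absent species, contrary to (D2). Hence $I\subset M$.

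The sign of $K$ is preserved by (3). If $K\le0$, then $\dot H\le-r/3$, which is impossible on a solution that stays in $N$. Hence $L>0$ on $I$.

We claim that a nonempty compact invariant set $\Omega\subset I$ on which $\Pi=0$ equals $\{E\}$. By (D1), $\rho=\rho^e(r)$ on $\Omega$. At a point of $\Omega$ where $r$ is largest, $\dot r=0$ gives $H=0$. There
$$0\ge\ddot r=-3(r+p)\dot H=\tfrac12(r+p)\big(g(r)-2\Lambda\big),$$
so $\max_\Omega r\le r_*$. In the same way, $\min_\Omega r\ge r_*$. Thus $r\equiv r_*$ and $H\equiv0$ on $\Omega$, as claimed.

By (4), $L$ is constant on each $\alpha$- or $\omega$-limit set in $I$, so $\Pi$ vanishes there. Every orbit in $I$ therefore tends to $E$ in both time directions. The monotone function $L$ is then constant on that orbit. So $\Pi=0$ on all of $I$, and the claim applies to $I$ itself. ∎

## 4. Emergence of the LCDM model from the CDM model in any dimension

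We say that a solution *collapses* if $H\to-\infty$ in finite time.

**Theorem 1.** *Let $n\ge1$ and let $X$ be the field (1).*

**(a)** *If $\Lambda<0$, then $X$ is structurally stable, whatever the exchange. It is equivalent to a nonzero constant field on $\mathbb R^{n+1}$, and every solution collapses.*

**(b)** *If $\Lambda>0$ and the exchange is fully dissipative, then $X$ is structurally stable. It is equivalent, on the whole of $M$, to*
$$\dot u=u,\qquad \dot v=-v,\qquad (u,v)\in\mathbb R\times\mathbb R^n.$$
*Solutions with $u>0$ approach de Sitter space, that is, $r\to0$ and $H\to\sqrt{\Lambda/3}$. Those with $u<0$ collapse, and those with $u=0$ tend to $E$.*

**(c)** *If $\Lambda=0$ and the exchange obeys the second law, then $X$ is structurally unstable.*

**(d)** *Fix the pressures and the entropy. Among all models with arbitrary $\Lambda$ and arbitrary exchange obeying the second law, the structurally stable ones form an open dense set. Each of them has one of the two portraits above.*

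*Proof.* In Steps 1–5 we take $\Lambda\ne0$, put $h=\sqrt{|\Lambda|/3}$, and consider solutions of an $\varepsilon$-perturbation $Y$ of $X$. The required smallness of $\varepsilon$ and all constants depend only on $X$.

**Step 1: collapse.** For small $\varepsilon$, (2) and Definition 1 give
$$\frac\Lambda3-H^2-Cr-\varepsilon(1+H^2+r)\ \le\ \dot H\ \le\ \frac\Lambda3+\frac{h^2}2-\frac{H^2}2-\frac{cr}2, \tag{7}$$
$$|\dot r|\le(C+1)(1+|H|)r,\qquad -\operatorname{sgn}(H)\,\dot r\ge|H|\,r\quad\text{if }|H|\ge h/2. \tag{8}$$

On a finite forward time interval, $H$ is bounded above. If it is also bounded below, then (8) and admissibility keep the solution in a compact subset of $M$. A forward solution thus continues as long as $H$ is bounded below.

By (7), $\dot H\le-H^2/8$ when $|H|\ge2h$. The open set
$$U_-=\{H<-2h\}$$
is therefore forward invariant, and every solution in it collapses. Let $B_-$ be the open invariant set of points whose orbits enter $U_-$. Lemma 1, with $\Sigma_k=\{H=-2h-k\}$, shows that $B_-$ is parallel.

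If $\Lambda<0$, then (7) gives $\dot H\le-h^2/2$ everywhere, so $B_-=M$. Thus every $\varepsilon$-perturbation has a parallel flow, which proves (a). In Steps 2–5 we assume the hypotheses of (b).

**Step 2: eternal expansion.** Put $r_1=h^2/(8C+8)$. For small $\varepsilon$, (7) gives
$$\dot H\ge h^2/2\qquad\text{if }|H|\le h/2\text{ and }r\le r_1. \tag{9}$$
Together with (8), this shows that
$$U_+=\{H>h/2,\ r<r_1\}$$
is forward invariant, and that $r$ decreases exponentially to zero in it. For $Y=X$, the equation $\dot H=h^2-H^2+o(1)$ then gives $H\to h$.

Let $B_+$ be the set of points whose orbits enter $U_+$. It is open, invariant and disjoint from $B_-$. Each hypersurface $\Sigma_k=\{H>h/2,\ r=r_1/(k+1)\}$ is the product of a half-line and an open $(n-1)$-simplex. By Lemma 1, $B_+$ is parallel.

**Step 3: the remaining orbits are confined.** Call an orbit *trapped* if it lies outside $B_+\cup B_-$. A trapped orbit exists for all future time and has $H\ge-2h$. By Step 1, it eventually satisfies $H\le2h$, and this inequality persists.

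There is an $R$ such that trapped points with $|H|\le2h$ have $r\le R$. To see this, start from such a point with $r>R$. By (8), $r\ge Re^{-(C+1)(1+2h)}$ for one unit of time. For large $R$, (7) then gives $\dot H<-4h$ during that time, and the orbit enters $U_-$.

Next choose $0<r_0<r_1\exp[-(C+1)(1+2/h)]$. By (8) and (9), a point with $r\le r_0$ and $H\ge-h/2$ flows into $U_+$. Indeed, $H$ needs time at most $2/h$ to reach $h/2$, and meanwhile $r<r_1$. A trapped point with $r\le r_0$ therefore has $H<-h/2$, and hence $\dot r\ge hr/2$.

It follows that every trapped orbit enters the compact set
$$N=\{|H|\le2h,\ r_0\le r\le R\}\subset M',$$
and that a trapped orbit never leaves $N$ once it is there. We enlarge $R$ and reduce $r_0$ so that $E$ is interior to $N$.

**Step 4: trapped orbits converge.** By Lemma 3 and the local stability of hyperbolic equilibria [16], there is a closed ball $V\subset N\cap M\cap\{|H|<h/2\}$ about $E$ with the following property. For small $\varepsilon$, the only complete orbit of $Y$ contained in $V$ is a hyperbolic equilibrium $E_Y\in\operatorname{int}V$, which has one unstable direction.

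For small $\varepsilon$, every solution of $Y$ that stays in $N$ for all $t\in\mathbb R$ lies in $V$. Otherwise there would be fields $Y_k\to X$, uniformly on $N$, with such solutions $z_k$ satisfying $z_k(0)\notin V$. By Arzelà–Ascoli, a subsequence would converge to a solution of $X$ in $N$ different from $E$. This contradicts Lemma 4.

So $E_Y$ is the only solution of $Y$ that stays in $N$ for all time. Every $\omega$-limit point of a trapped orbit lies on such a solution, again by Arzelà–Ascoli. Hence trapped orbits converge to $E_Y$. Orbits in $B_\pm$ do not, so
$$M=B_+\sqcup B_-\sqcup W^s(E_Y).$$

A homoclinic orbit of $E_Y$ would be trapped and would lie in $N$ at all sufficiently negative times. By Step 3 it would lie in $N$ at all times, which is impossible.

**Step 5: the portrait.** All hypotheses of Lemma 2 now hold. Every $\varepsilon$-perturbation of $X$, including $X$ itself, is equivalent to the linear saddle. This proves (b).

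**Step 6: CDM.** For $\Lambda=0$ we have $\dot H<0$ on $M$, so there is no equilibrium. Adding an arbitrarily small positive constant to $\dot H$ creates the equilibrium $E$. This proves (c).

**Step 7: density.** Given $Q$ obeying the second law and $\delta>0$, put
$$Q^\delta=Q+\delta\,(\rho^e(r)-\rho).$$
This exchange conserves energy and is admissible. It satisfies (D2), since $Q_i\ge0$ when $\rho_i=0$. By concavity,
$$\nabla\varphi\cdot Q^\delta\ge\delta\,\big(\varphi(\rho^e)-\varphi(\rho)\big).$$
Since $\nabla\varphi(\rho^e)\cdot(\rho-\rho^e)=0$ and $\varphi''<0$, Taylor's formula gives (D1).

As $\delta\to0$, the modified model converges to the original one in the sense of Definition 1. We may also move $\Lambda$ away from zero. The models covered by (a) and (b) are therefore dense. A stable model is equivalent to all nearby fields, and so to one of these. This proves (d). ∎

## 5. Emergence of new properties through a bifurcation

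In the vacuum, (1) reduces to $\dot H=\Lambda/3-H^2$. This is the saddle-node of [2, 7], in which two de Sitter solutions are born from Minkowski space. Since $r_*=g^{-1}(2\Lambda)\to0$ as $\Lambda\downarrow0$, the Einstein universe is born from the same point. Theorem 1 shows that, for fully dissipative matter, $\Lambda=0$ is the only bifurcation value. Changing the equations of state or the rates within this class produces no new portrait.

The reduction of LCDM to CDM can also be described globally. Let $F=\{H>0,\ 3H^2=r\}$ be the hypersurface of flat expanding CDM states.

**Proposition 1.** *For a fully dissipative exchange, $W^s(E)$ converges to $F$ as $\Lambda\downarrow0$. That is, for all small $\Lambda>0$ it avoids any given compact subset of $M\setminus F$ and meets any given ball in $M$ centred on $F$.*

*Proof.* On a compact subset of $\{H>0,\ 3H^2>r\}$ we have $K<0$ for small $\Lambda$. The sign of $K$ is preserved, while $H=0$ requires $K>0$. These orbits neither collapse nor approach $E$, so they lie in $B_+$.

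Every other point of $M\setminus F$ has $H\le0$, or has $H>0$ and $3H^2<r$. Consider its orbit for $\Lambda=0$. In the first case it collapses, since $\dot H\le-H^2-cr$. In the second case, as long as $H>0$,
$$\frac{d}{dt}\ln\frac rK\le-6cH,\qquad \frac rK\ge3.$$
So $\int H\,dt$ is bounded and $r$ is bounded below. Then $\dot H\le-cr$ drives $H$ to zero, and the orbit collapses.

By continuous dependence, any compact set of these points reaches $\{H<-1\}\subset U_-$ for small $\Lambda>0$. A ball centred on $F$ therefore meets both $B_+$ and $B_-$ for small $\Lambda$. Being connected, it meets $W^s(E)$. ∎

A simple class of models admits an exact criterion. Take
$$p_i=(\gamma_i-1)\rho_i,\qquad \gamma_i>\tfrac23,\qquad Q=A\rho. \tag{10}$$
Here $A_{ij}\ge0$, for $i\ne j$, is the constant rate of transfer from species $j$ to species $i$, and the columns of $A$ sum to zero. The matrix is *irreducible* if energy can pass from each species to every other one along a chain of positive rates. Neither detailed balance nor an entropy is assumed.

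**Theorem 2.** *The model (10) is structurally stable if and only if $\Lambda<0$, or $\Lambda>0$ and $A$ is irreducible.*

*Proof.* The case $\Lambda<0$ is Theorem 1(a).

Let $A$ be irreducible. By the Perron–Frobenius theorem there is a vector $\pi>0$ with $A\pi=0$ and $\sum_i\pi_i=1$. Put
$$\bar\gamma=\sum_i\pi_i\gamma_i,\qquad s=\prod_i\rho_i^{\pi_i/\bar\gamma}.$$
Property 1 of Definition 3 is immediate, and $\rho^e(r)=r\pi$. The exponents $\alpha_i=2\pi_i/(3\bar\gamma)$ of $\varphi$ have sum $2/(3\bar\gamma)<1$. With $x_i=\xi_i/\rho_i$, the Cauchy–Schwarz inequality gives
$$\varphi''(\xi,\xi)=\varphi\Big[\Big(\sum_i\alpha_ix_i\Big)^2-\sum_i\alpha_ix_i^2\Big]<0\qquad(\xi\ne0).$$
So $s$ is an entropy.

Put $y_i=\rho_i/\pi_i$. The matrix $A_{ij}\pi_j$ has zero row sums and zero column sums. Therefore
$$\Pi=\frac{2\varphi}{3\bar\gamma}\sum_{i,j}A_{ij}\pi_j\frac{y_j}{y_i}=\frac{2\varphi}{3\bar\gamma}\sum_{i\ne j}A_{ij}\pi_j\Big(\frac{y_j}{y_i}-1-\ln\frac{y_j}{y_i}\Big).$$
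This is an inequality of the kind used for Markov generators by Donsker and Varadhan [19]. On compact sets each bracket is at least a positive constant times $(y_i-y_j)^2$. By irreducibility the sum controls $|\rho-r\pi|^2$, which is (D1).

Irreducibility also provides a positive rate from some present species to some absent one, which is (D2). Theorem 1(b) now gives stability for $\Lambda>0$.

In the remaining cases, the model is a limit of models with $\Lambda>0$ and irreducible $A$. Each of these has exactly one equilibrium in $M$. It suffices to show that the limit has none or infinitely many. For $\Lambda=0$ it has none.

For $\Lambda>0$, the equilibria are given by
$$H=0,\qquad A\rho=0,\qquad \sum_i(3\gamma_i-2)\rho_i=2\Lambda.$$
If $A$ is reducible, some nonempty proper set $S$ of species sends no energy to its complement. Suppose an equilibrium $\rho>0$ exists. Summing $(A\rho)_i=0$ over $i\notin S$ shows that the complement sends no energy to $S$ either. The two blocks of $\rho$ can then be rescaled separately, which gives a curve of equilibria. ∎

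In particular, LCDM with $\Lambda>0$ and separately conserved dust and radiation is unstable. Any two-way linear exchange between them, however weak or strong, makes it stable. Exchanges that violate the second law can behave very differently.

**Theorem 3.** *Let $n\ge4$, let $\Lambda>0$, and take the pressures in (10). There is a smooth exchange $q$, compactly supported in $M$ and with $\sum_iq_i=0$, with the following property. For every small $\delta>0$, the model with $Q=\delta q$ has a neighbourhood containing no structurally stable field.*

The obstruction is of the type found by Smale [5] and Williams [20]. We use three published facts.

- **(F1)** A compact disc of equilibria with hyperbolic normal directions persists under a perturbation $\delta q$ as a locally invariant, normally hyperbolic graph. The field on the graph is $\delta(Z+o(1))$ in $C^1$, where $Z$ is the projection of $q$ to the disc along the normal eigenspaces. The graph persists, and changes little in $C^1$, under further $C^1$-small perturbations [21].
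- **(F2)** The suspension of Plykin's map is a flow in a solid torus with a transitive hyperbolic attractor that has one expanding direction [22]. Such an attractor persists under $C^1$-small perturbations, and the stable manifolds of its periodic orbits are dense in its basin [23].
- **(F3)** Kupka–Smale fields are dense in the Whitney topology, also on open manifolds [24]. For these fields all equilibria and periodic orbits are hyperbolic, and their stable and unstable manifolds meet transversally.

*Proof.* Put $b_i=(3\gamma_i-2)/6$ and $w_i=\gamma_i\rho_i$. For $Q=0$, the static universes fill the $(n-1)$-simplex
$$S_0=\{H=0,\ b\cdot\rho=\Lambda/3\}.$$
The linearization there is $(\eta,\xi)\mapsto(-b\cdot\xi,\,-3\eta w)$. Its normal eigenvalues are $\pm\sqrt{3\,b\cdot w}$, and the normal eigenspaces span the same plane as $(1,0)$ and $(0,w)$.

Since $n-1\ge3$, we can choose a smooth field $Z$ on a closed disc $D\subset S_0$ that has the following features in its interior:

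- the attractor of (F2), with any extra directions contracting, inside a trapping region $T$;
- a hyperbolic equilibrium outside $T$ with one unstable direction, one of whose separatrices enters $\operatorname{int}T$.

These features persist under $C^1$-small changes of $Z$. On $D$ define
$$q=Z-\frac{\sum_iZ_i}{\sum_iw_i}\,w,$$
and extend $q$ smoothly, with compact support and zero sum. Its projection in (F1) is $Z$. For small $\delta$, every $Y$ close enough to the model with $Q=\delta q$ thus has a locally invariant graph $S_Y$ carrying both features.

In $M$, the equilibrium has an unstable manifold of dimension $2$. Each periodic orbit of the attractor has a stable manifold of dimension $n-1$.

Suppose such a $Y$ is stable. Perturbations that are small in the Whitney topology preserve admissibility and are small in the sense of Definition 1. We may therefore assume that $Y$ is smooth on $M$.

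Take a small flow box, disjoint from $T$, which the separatrix crosses once. Points of $S_Y$ near the exit point enter $T$ without returning to the box. By (F2), those attracted to a periodic orbit are dense among them. An arbitrarily $C^1$-small change inside the box diverts the separatrix to such a point. We obtain a field $Y'$, equivalent to $Y$, with an orbit from the equilibrium to a periodic orbit.

By (F3), $Y'$ is also equivalent to a Kupka–Smale field. An equivalence preserves this connection and the dimensions of the stable and unstable manifolds. Along the connecting orbit, the two tangent spaces share the flow direction. They span at most $2+(n-1)-1=n$ dimensions, while $\dim M=n+1$. This contradicts transversality. ∎

By Theorem 1(d), the exchanges in Theorem 3 violate the second law for every entropy.

## 6. Conclusion

The picture in which a stable LCDM model emerges from an unstable CDM model holds for any number of fluids, provided that their interaction is fully dissipative. Such interactions are dense among those obeying the second law. For $\Lambda>0$ the whole phase portrait is a single saddle. Its stable manifold separates de Sitter expansion from collapse, and it tends to the flat CDM models as $\Lambda\downarrow0$. Stability is lost for reducible linear exchange when $\Lambda>0$. Without the second law it can fail on open sets of models.

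Our equivalences are defined on the entire physical phase space. We do not claim that they extend to a compactification such as the Poincaré sphere. The proofs use the strong energy condition and the concavity of $s^{2/3}$. We have not decided whether density can fail for $n=2$ or $n=3$ when the second law is dropped.
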